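\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{procedure}{Procedure}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\title{Does Muller Acceptance Cost Another Exponential?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternation and rich acceptance conditions are two ways to make $\omega$-automata succinct. For finite words and for B\"uchi acceptance, determinizing an alternating automaton with $n$ states costs $2^{2^{\Theta(n)}}$ states. For richer conditions the known constructions cost more, up to three exponentials for Muller acceptance, while the lower bound has remained that of finite words. In this paper we close these gaps. Every alternating Muller automaton has an equivalent deterministic parity automaton with $2^{2^{O(n\lg n)}}$ states, and this is optimal already for parity automata over a fixed alphabet. For parity, Rabin and Streett automata of index $k$, the cost is $2^{2^{\Theta(n\lg(\mu+1))}}$, where $\mu=\min(n,k)$. The same approach shows that pushdown games with Rabin, Streett, Muller or Emerson--Lei conditions are EXPTIME-complete.
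\end{abstract}

\section{Introduction}

Alternating $\omega$-automata are the usual intermediate form between temporal specifications and algorithms. Synthesis and probabilistic verification typically need to make them deterministic. The determinization problem asks how many states this takes.

With the B\"uchi condition, the answer is $2^{2^{\Theta(n)}}$. With a Muller condition, both players of the acceptance game may need memory. The standard construction first multiplies the states by this memory, then removes alternation, and then removes nondeterminism. Each step is exponential. Are all three exponentials needed? And does any condition make determinization harder than it is on finite words?

In this paper we answer both questions. Two exponentials always suffice, but the inner exponent grows from $n$ to $n\lg n$. We obtain matching bounds, at the granularity of $2^{2^{\Theta(\cdot)}}$, for parity, Rabin, Streett and Muller automata.

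\paragraph{Related Work.}
Chandra, Kozen and Stockmeyer proved the doubly exponential bounds for finite words~\cite{CKS}. For B\"uchi acceptance, the constructions of Miyano and Hayashi~\cite{MH} and Safra~\cite{Safra} give $2^{2^{O(n)}}$ states, and a lower bound of $2^{2^{\Omega(n)}}$ holds on infinite words as well~\cite{DH}.

For parity and Rabin acceptance, alternation can be removed by guessing a positional strategy and complementing a nondeterministic parity or Streett automaton~\cite{DK}. Cai and Zhang found the cost of complementing and determinizing such automata~\cite{CZlower,CZupper,CZ}; see~\cite{SV,TWD} for later refinements. Combined with determinization to parity automata~\cite{Piterman}, their results give $2^{2^{O(n\lg n)}}$ states for alternating parity automata. For alternating Rabin automata, and by duality for Streett automata, they give $2^{2^{O(n\lg n+n\mu\lg\mu)}}$ states, which is $2^{2^{O(n^2\lg n)}}$ for large $k$. For Muller acceptance, latest appearance records~\cite{GH} give $2^{2^{2^{O(n\lg n)}}}$ states. We know of no better general upper bounds, and of no lower bound beyond $2^{2^{\Omega(n)}}$. A single exponential suffices in the special case of good-for-games alternating parity automata~\cite{BKLS}.

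Pushdown games show a similar gap. Walukiewicz proved them EXPTIME-complete for parity conditions~\cite{Wal}. Adding an appearance record to the control state gives 2EXPTIME for Rabin, Streett and Muller conditions, the best previous bound known to us. On finite arenas, recent algorithms avoid the product with the record by working directly on the Zielonka tree~\cite{HLP,HJP}.

\paragraph{Our Approaches.}
The construction rests on two ideas. The first comes from Cai and Zhang's Streett determinization~\cite{CZ}. They arrange acceptance obligations in an \emph{increasing tree of sets}, where every step down a path accounts for a new state. A path therefore has only $2^{O(n\lg n)}$ possible labelings, however large the condition is, and they count Safra trees one \emph{spine} at a time. We apply this accounting to the Zielonka tree~\cite{Zielonka,DJW}, which plays the corresponding role for an arbitrary Muller condition. Our main lemma says that an alternating automaton cannot distinguish two finite words that behave alike on each single spine. Each word is then summarized by a map on a set of only $2^{O(n\lg n)}$ points.

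The second idea turns maps on $N$ points into a deterministic parity automaton with $2^{O(N^2\lg N)}$ states, by cutting the input according to rank. It belongs to the algebraic approach to determinization~\cite{LPW,Colcombet} and uses B\"uchi's Ramsey argument~\cite{Buchi}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tree} recalls Zielonka trees. Section~\ref{sec:det} gives the determinization and proves it correct. Section~\ref{sec:complexity} proves the upper and lower bounds. Section~\ref{sec:pushdown} treats pushdown games, and Section~\ref{sec:conclusion} summarizes the results.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notations.}
The integers from $i$ to $j$ form the set $[i..j]$. The letters $n$ and $k$ denote the number of states and the index, and $\mu=\min(n,k)$. For maps $s,t$ on a finite set, $st$ is the map $x\mapsto s(t(x))$, and $\rk s=|\im s|$. The rank of a product is at most the rank of each factor.

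The \emph{reward order}~\cite{VJ} on $\mathbb N$ is
\[
1\prec3\prec5\prec\cdots\prec4\prec2\prec0 .
\]
The symbols $\min$, $\max$ and $\le$ refer to the usual order, while \emph{upward closed} refers to $\preceq$. For each $i$, the numbers $j\ge i$ form an interval of $\preceq$. Hence $j\mapsto\min(j,i)$ is monotone for $\preceq$.

\paragraph{Automata and Games.}
An \emph{alternating automaton} is $\A=(\Sigma,Q,q_0,\delta,\F)$. Each $\delta(p,a)$ is a positive Boolean formula over $Q$, possibly with the constants $\true$ and $\false$, and $\F$ is a family of nonempty subsets of $Q$, called \emph{accepting}. The acceptance game on an infinite word starts in $q_0$. In state $p$ with next letter $a$, the players descend through $\delta(p,a)$, Even resolving disjunctions and Odd conjunctions. Even wins at $\true$ and Odd wins at $\false$. At a state, the play goes on with the next letter. Even wins an infinite play if the set of states visited infinitely often is accepting. The language $\Lang(\A)$ consists of the words on which she has a winning strategy. All games in this paper are Borel, and hence determined~\cite{Martin}.

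A \emph{round} is the part of a play that reads a given word $u\in\Sigma^+$ from a given state. Unless it ends at a constant, it has an \emph{outcome} $(Y,q)$, where $Y$ is the set of states entered and $q$ is the last of them. Even can \emph{force} a property if she can ensure that the round ends at $\true$ or has an outcome with that property. For Odd, replace $\true$ by $\false$. A round is a finite game, so Odd can force a property exactly when Even cannot force its negation.

\paragraph{Acceptance Conditions and Types.}
The types differ in how they specify that $Y\in\F$.
\begin{itemize}
\item \emph{Muller}: $\F$ is arbitrary. When $\F$ is given by a Boolean formula over $Q$, it is an \emph{Emerson--Lei} condition.
\item \emph{Streett} of index $k$: for all $i\in[1..k]$, if $Y$ meets $G(i)$ then $Y$ meets $B(i)$.
\item \emph{Rabin} of index $k$: the complement of such a Streett condition.
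\item \emph{Parity}: states have priorities, and the least priority in $Y$ is even. The index is $k$ if the priorities lie in $[2..2k+1]$. The \emph{B\"uchi} condition is the case $k=1$.
\end{itemize}
A parity condition of index $k$ is both a Rabin and a Streett condition of index $k$.

\section{Zielonka's Tree}\label{sec:tree}

This section collects standard material~\cite{Zielonka,DJW,CCFL} in the form that we need.

\begin{definition}[Zielonka Tree]
The root is labeled $Q$. The children of a node labeled $X$ are labeled by the maximal nonempty sets $X'\subset X$ such that exactly one of $X,X'$ is accepting. They are listed in a fixed order. The root has \emph{level} $0$ if $Q\in\F$ and level $1$ otherwise, and the level of a child is one more than that of its parent. A \emph{spine} is a path from the root to a leaf.
\end{definition}

Let $\Lambda$ be the set of levels and let $h=|\Lambda|$ be the \emph{height}. We identify a node $\alpha$ with the path leading to it, and write $X_\alpha$ for its label. The definition gives the following property.
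\begin{itemize}
\item[(Z)] A nonempty subset of $X_\alpha$ that is contained in the label of no child of $\alpha$ is accepting if and only if the level of $\alpha$ is even.
\end{itemize}
The \emph{depth} $\dep_\alpha(Y)$ is the level of the last node on the path $\alpha$ whose label contains $Y$. Clearly
\begin{equation}\label{eq:union}
\dep_\alpha(Y\cup Z)=\min(\dep_\alpha(Y),\dep_\alpha(Z)).
\end{equation}

The complements of the labels increase strictly along a path. As with the increasing trees of sets in~\cite{CZ}, this limits both the length and the number of paths.

\begin{lemma}\label{lem:count}
There are at most $h^n$ spines, and $h\le n$. For a parity, Rabin or Streett condition of index $k$, also $h\le2k+1$.
\end{lemma}
\begin{proof}
Labels are nonempty and decrease strictly, so $h\le n$. A spine $\beta$ is determined by the map $q\mapsto\dep_\beta(\{q\})$, because its label at level $i$ consists of the states of depth at least $i$.

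Suppose that a label violates the Streett pair $i$. The label of any child misses $B(i)$ and is accepting, so it misses $G(i)$. Hence no descendant violates $i$. A path thus has at most $k$ rejecting labels, and they alternate with accepting ones. Complementing $\F$ does not change the labels, which covers Rabin conditions.
\end{proof}

Let $\beta$ be a spine with a non-leaf node $\alpha$ at level $i$. Define $\nxt(\beta,i)$ as the leftmost spine through the child of $\alpha$ that cyclically follows the child on $\beta$. If $\beta$ has no such node, let $\nxt(\beta,i)=\beta$. In both cases the nodes of level at most $i$ are unchanged.

\begin{lemma}[{\cite{DJW,CCFL}}]\label{lem:next}
Let $Y_0,Y_1,\ldots$ be nonempty subsets of $Q$, and let $Y$ consist of the states that lie in infinitely many of them. Starting from any spine $\beta_0$, put $i_\ell=\dep_{\beta_\ell}(Y_\ell)$ and $\beta_{\ell+1}=\nxt(\beta_\ell,i_\ell)$. Then $Y\in\F$ if and only if $i=\liminf i_\ell$ is even.
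\end{lemma}
\begin{proof}
For all large $\ell$, we have $Y_\ell\subseteq Y$ and $i_\ell\ge i$. So the spines eventually share a node $\alpha$ of level $i$, and $Y\subseteq X_\alpha$. If $\alpha$ has children, the child on the spine advances exactly when $i_\ell=i$. Thus each child $\alpha'$ satisfies $Y_\ell\not\subseteq X_{\alpha'}$ infinitely often, and $Y\not\subseteq X_{\alpha'}$. Now apply (Z).
\end{proof}

The classical use of this lemma takes singletons for the $Y_\ell$ and stores the current spine in the state. That produces up to $nh^n$ states, to which two further exponentials are then applied.

\section{Improved Determinization}\label{sec:det}

In this section we determinize $\A$ without enlarging its state set first.

\subsection{Improvement I}

To describe everything Even can do on a finite word, one would list the sets of outcomes that she can force. There are doubly exponentially many such sets to test. We keep only the tests that look at one spine and are upward closed.

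\paragraph{Reduction of Tests.}
A \emph{test} is a pair $(\beta,\tau)$, where $\beta$ is a spine and $\tau$ assigns to each state an upward closed subset of $\Lambda$. Let $D$ be the set of tests. Since $\Lambda$ has $h+1$ upward closed subsets, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:N}
N:=|D|\le h^n(h+1)^n .
\end{equation}

\begin{definition}[Summary]
The \emph{summary} of $u\in\Sigma^+$ is the map $\varphi(u):D\to D$ that sends $(\beta,\tau)$ to $(\beta,\tau')$, where $j\in\tau'(p)$ if and only if, in the round on $u$ from $p$, Even can force
\[
\min(j,\dep_\beta(Y))\in\tau(q).
\]
The summary of the empty word is the identity.
\end{definition}

The set $\tau'(p)$ is upward closed by the monotonicity of $\min$. Moreover,
\[
\varphi(uv)=\varphi(u)\varphi(v).
\]
Indeed, let $\varphi(v)(\beta,\tau)=(\beta,\tau')$ and fix $j$. Suppose the round on $u$ has outcome $(Y,q)$. By~\eqref{eq:union}, Even can go on to force the required property for $uv$ exactly when $\min(j,\dep_\beta(Y))\in\tau'(q)$.

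\begin{example}
Let $Q=\{a,b,c\}$ and $\F=\{Q,\{a\}\}$. On the spine $Q\supset\{a,b\}\supset\{a\}$, the rejecting set $\{c\}$ has depth $0$, and the accepting set $\{a\}$ has depth $2\prec0$. So an outcome that is better on one spine may be worse in the game. The next lemma shows that the tests are nevertheless sufficient when taken together.
\end{example}

\begin{lemma}[Replacement]\label{lem:replace}
Let $u_\ell,u'_\ell\in\Sigma^+$ satisfy $\varphi(u_\ell)=\varphi(u'_\ell)$ for all $\ell\ge0$. Then $u_0u_1\cdots\in\Lang(\A)$ if and only if $u'_0u'_1\cdots\in\Lang(\A)$.
\end{lemma}
\begin{proof}
We view the two acceptance games, $\G$ and $\G'$, as played in rounds on the common set of positions $V=\mathbb N\times Q$. The round from $(\ell,p)$ reads $u_\ell$ in $\G$ and $u'_\ell$ in $\G'$. We write its outcome as $(Y,v)$, with $v=(\ell+1,q)$. Taking $j=\max\Lambda$ in the definition of summaries gives the following.
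\begin{itemize}
\item[($*$)] Let $\beta$ be a spine, and let $T\subseteq\Lambda\times V$ be upward closed in its first component. From any position, Even can force $(\dep_\beta(Y),v)\in T$ in $\G$ if and only if she can in $\G'$. By complementation, the same holds for Odd and downward closed sets.
\end{itemize}
We follow Zielonka's recursion~\cite{Zielonka}, taking care that all the targets it produces have this form.

Order three values as $0<{?}<1$. A \emph{frame} at a node $\alpha$ of level $i$ is a map $f:\Lambda\times V\to\{0,?,1\}$ such that, for every $v$,
\begin{itemize}
\item $f(\cdot,v)$ is monotone for $\preceq$;
\item $f(j,v)\ne{?}$ for $j<i$, and $f(j,v)=f(i,v)$ for $j\ge i$.
\end{itemize}
The game $\G(\alpha,f)$ may start at any position and is played like $\G$, except that each outcome $(Y,v)$ is given the value $f(\dep_\alpha(Y),v)$. Even wins at once on $1$, Odd wins at once on $0$, and the play continues on~$?$. Note that it can continue only if $Y\subseteq X_\alpha$. Define $\G'(\alpha,f)$ in the same way.

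We claim that $\G(\alpha,f)$ and $\G'(\alpha,f)$ have the same winning regions. The lemma is the case where $\alpha$ is the root and $f$ is constantly~$?$. We prove the claim by induction from the leaves to the root.

Suppose that $i$ is even, and let $W$ be Even's winning region in $\G(\alpha,f)$. By the symmetry between $\G$ and $\G'$, it suffices to show that she wins $\G'(\alpha,f)$ from $W$. Obtain $g$ from $f$ by changing each entry $f(j,v)={?}$ to $1$ if $v\in W$ and to $0$ otherwise. Then $g(\cdot,v)$ is monotone, and constant on the levels $j\ge i$. Under a winning strategy in $\G(\alpha,f)$, the play can continue only from positions in $W$. So every round played by such a strategy ends at $\true$ or has $g$-value $1$.

\emph{Case 1: $\alpha$ is a leaf.} By ($*$), Even can also force $g$-value $1$ in $\G'$ from every position in $W$. She does so repeatedly. Either she wins after finitely many rounds, or the play continues forever within $X_\alpha$ and she wins by (Z).

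\emph{Case 2: $\alpha$ has children.} Define
\[
f'(j,v)=\begin{cases}
? & \text{if } j>i,\ v\in W\text{ and } f(j,v)={?},\\
g(j,v) & \text{otherwise.}
\end{cases}
\]
The levels $j\ge i$ form an interval of $\preceq$ whose greatest element is $i$. Hence $f'$ is a frame at every child $\alpha'$ of $\alpha$.

Even's winning strategies for $\G(\alpha,f)$ also win $\G(\alpha',f')$ from $W$. To see this, note that $\dep_\alpha(Y)=\min(i,\dep_{\alpha'}(Y))$, so the $f$-value and the $g$-value of an outcome are the same whichever depth is used. All outcomes have $g$-value $1$, so none has $f'$-value $0$. An outcome of $f'$-value $?$ has $f$-value $?$, so the strategy can be continued, and it wins every infinite play. By induction, Even wins $\G'(\alpha',f')$ from $W$, for every child $\alpha'$.

She now plays $\G'(\alpha,f)$ in phases, taking the children in cyclic order. The phase for $\alpha'$ starts in $W$ and follows a winning strategy for $\G'(\alpha',f')$. If the phase is infinite, or ends at $\true$ or with $f$-value $1$, she wins. Otherwise it ends with an outcome $(Y,v)$ of $f'$-value $1$ and $f$-value~$?$. This means that $v\in W$ and $\dep_{\alpha'}(Y)=i$, so $Y\not\subseteq X_{\alpha'}$. She starts the next phase from $v$. If there are infinitely many phases, the set of states visited infinitely often lies in $X_\alpha$ and in the label of no child. She wins by (Z).

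If $i$ is odd, then $i$ is the $\preceq$-least of the levels $j\ge i$. Exchange the players, the two constants and the values $0$ and $1$, and reverse $\preceq$. The same argument shows that Odd has the same winning region in both games. In either case, determinacy gives the claim for the other player.
\end{proof}

\subsection{Improvement II}

Let $M=\varphi(\Sigma^*)$ and $S=\varphi(\Sigma^+)$, so that $|M|\le N^N$. Lemma~\ref{lem:replace} yields a nondeterministic automaton of size polynomial in $|M|$, but determinizing it would bring the third exponential back. We instead use the fact that the maps in $M$ have only $N$ possible ranks.

\paragraph{Reduction of Factorizations.}
Let $t\in M$, and let $e\in S$ be idempotent. Choose $u\in\Sigma^*$ and $v\in\Sigma^+$ with summaries $t$ and $e$. Call $(t,e)$ \emph{accepting} if $uv^\omega\in\Lang(\A)$. This does not depend on the choice, by Lemma~\ref{lem:replace} applied to the factorization $(uv)\,v\,v\cdots$.

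\begin{lemma}\label{lem:image}
If two idempotents $e,e'\in S$ have the same image, then $(t,e)$ is accepting if and only if $(t,e')$ is.
\end{lemma}
\begin{proof}
An idempotent fixes its image pointwise, so $ee'=e'$ and $e'e=e$. Let $u,v,v'$ have summaries $t,e,e'$, with $v,v'$ nonempty. The word $u(v'v)^\omega$ is accepted if and only if $(t,e)$ is accepting. It equals $(uv')(vv')^\omega$, whose factors have summaries $te',e',e',\ldots$. By Lemma~\ref{lem:replace}, it is accepted if and only if $(t,e')$ is accepting.
\end{proof}

For $t,s\in M$, call $(t,s)$ \emph{good} if $(t,e)$ is accepting for some idempotent $e\in S$ with $\im e=\im s$. The deterministic automaton keeps one greedy factorization of the input for each rank.

\begin{procedure}[Determinization]\label{pro:det}
The parity automaton $\B$ is defined as follows.
\begin{enumerate}
\item A state consists of a priority in $[2..2N+1]$ and of pairs $(t_r,s_r)\in M^2$ for $r\in[1..N]$. We call the $r$-th pair \emph{track $r$}. It holds the summaries of the input before and after the last cut of that track.
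\item Initially all maps are the identity and the priority is $2N+1$.
\item On a letter $a$, apply the following steps.
\begin{enumerate}
\item \emph{Extension.} Replace each $s_r$ by $s_r\varphi(a)$. Track $r$ \emph{cuts} if now $\rk s_r\le r$. Track $N$ always cuts.
\item \emph{Priority.} Let $r$ be the least track that cuts. The new priority is $2r$ if $(t_r,s_r)$ is good, and $2r+1$ otherwise.
\item \emph{Reset.} In every track $r$ that cuts, replace $(t_r,s_r)$ by $(t_rs_r,\mathrm{id})$.
\end{enumerate}
\end{enumerate}
\end{procedure}

\begin{theorem}[Determinization: Correctness]\label{thm:correct}
$\Lang(\B)=\Lang(\A)$.
\end{theorem}
\begin{proof}
Let $w\in\Sigma^\omega$. By Ramsey's theorem, $w=u_0u_1u_2\cdots$ with nonempty factors, where all $u_\ell$ with $\ell\ge1$ have the same idempotent summary $e$. Put $r=\rk e$.

Any nonempty factor of $w$ that starts after $u_0$ is a factor of some $u_1\cdots u_\ell$, so its summary has rank at least $r$. Hence the tracks below $r$ cut only finitely often. Track $r$ cuts infinitely often, since any segment that contains a whole $u_\ell$ with $\ell\ge1$ has rank at most $r$. So it suffices to show that, at all late cuts of track $r$, its pair is good if and only if $w\in\Lang(\A)$.

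Consider a segment $z$ between consecutive cuts of track $r$, preceded in $w$ by $u_0\hat x$. Choose $\hat y$ so that $\hat xz\hat y=u_1\cdots u_\ell$ for some $\ell$. Let $x,s,y$ be the summaries of $\hat x,z,\hat y$, and let $t=\varphi(u_0\hat x)$. The pair examined at the end of $z$ is $(t,s)$. We have $xsy=e$ and $\rk s\le r$. Put $e'=syex\in S$. Then
\[
e'e'=sye(xsy)ex=e'\qquad\text{and}\qquad xe'sy=e .
\]
Thus $e'$ is idempotent and has rank at least $r$. Since $\im e'\subseteq\im s$, the two images are equal. By Lemma~\ref{lem:image}, $(t,s)$ is good if and only if $(t,e')$ is accepting, that is, if and only if $\A$ accepts
\[
u_0\hat x\,(z\hat yu_1\hat x)^\omega=u_0\,(\hat xz\hat yu_1)^\omega .
\]
The repeated factor on the right has summary $e$. By Lemma~\ref{lem:replace}, this word is accepted if and only if $w$ is.
\end{proof}

\section{Complexity}\label{sec:complexity}

In this section we bound the size of $\B$ and show that the bound is optimal.

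\begin{theorem}[Determinization: Complexity]\label{thm:upper}
Let $\A$ be an alternating automaton with $n$ states whose Zielonka tree has height $h$. There is an equivalent deterministic parity automaton with $2^{2^{O(n\lg(h+1))}}$ states and index at most $h^n(h+1)^n$. For every type in Section~\ref{sec:prelim}, it can be constructed in time doubly exponential in the size of $\A$.
\end{theorem}
\begin{proof}
The automaton $\B$ has index $N$ and at most $2N\cdot|M|^{2N}\le2N\cdot N^{2N^2}$ states. Now use~\eqref{eq:N}.

To construct it, build the tree by enumerating subsets of $Q$, and compute the summaries of letters by evaluating the transition formulas. Breadth-first search gives $M$ and $S$, with a representing word of length at most $|M|$ for each element. By Lemma~\ref{lem:next}, whether $(t,e)$ is accepting is decided by a parity game with at most $h$ priorities and of size polynomial in $|M|$, $h^n$ and the size of $\A$. A parity game of size $m$ with $d$ priorities is solvable in time $m^{O(d)}$~\cite{Zielonka}. So all steps take doubly exponential time.
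\end{proof}

\begin{corollary}[Synthesis: Complexity]
Games on finite arenas whose winning condition is given by an alternating Muller or Emerson--Lei automaton are solvable in 2EXPTIME. In particular, so is Church's synthesis problem for such specifications.
\end{corollary}
\begin{proof}
The product of the arena with $\B$ is a parity game of doubly exponential size with exponentially many priorities.
\end{proof}

The factor $\lg(h+1)$ is necessary because priorities can compare numbers: $\min(2y,2x+1)$ is even exactly when $y\le x$. We use this to let each state carry a number instead of a bit. The final step of the proof, which builds two runs with the same recurring transitions, is in the style of~\cite{Yan}.

\begin{theorem}[Determinization: Lower Bound]\label{thm:lower}
For all $k,m\ge1$ there is an alternating parity automaton of index $k$, with $2m+4k+4$ states and nine letters, such that every equivalent complete deterministic automaton has at least $2^{(k+1)^m}-1$ states. This holds for any acceptance condition that depends only on the set of transitions taken infinitely often.
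\end{theorem}
\begin{proof}
The states are $s$ (initial), $c$, a line $z_0,\ldots,z_{2k+1}$, a ring $r_0,\ldots,r_{2m-1}$, and $p_2,\ldots,p_{2k+1}$. State $p_j$ has priority $j$, and all others have priority $2k+1$. Transitions not listed below are self-loops.
\[
\begin{array}{ll@{\qquad}ll}
\mathsf{begin}: & s\to s\vee c & \mathsf{store}: & p_j\to r_0\\
\mathsf{offer}: & c\to c\wedge z_0 & \mathsf{rot}: & r_i\to r_{(i+1)\bmod 2m}\\
\mathsf{end}: & c\to\true & \mathsf{load}: & r_0\to z_0\\
\mathsf{tick}: & z_j\to z_{j+1}\ (j\le2k) & \mathsf{home}: & p_j\to s\\
\mathsf{fire}: & \multicolumn{3}{l}{z_0\to\true,\quad z_1\to\false,\quad z_j\to p_j\ (j\ge2).}
\end{array}
\]
Let $\X$ be the set of vectors $x\in[0..k]^{2m}$ with $x_{m+i}=k-x_i$ for all $i\in[1..m]$. It has $K=(k+1)^m$ elements. For distinct $x,y\in\X$ there is an $i$ with $y_i>x_i$. Define
\begin{align*}
\mathit{code}(y)&=\mathsf{begin}\ \prod_{i=1}^{2m}\big(\mathsf{offer}\ \mathsf{tick}^{2y_i}\ \mathsf{fire}\ \mathsf{store}\ \mathsf{rot}\big)\ \mathsf{end},\\
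v_x&=\prod_{i=1}^{2m}\big(\mathsf{load}\ \mathsf{tick}^{2x_i+1}\ \mathsf{fire}\ \mathsf{home}\ \mathsf{rot}\big).
\end{align*}
For $F\subseteq\X$, let $u_F$ be the concatenation of the codes of its elements in a fixed order. A \emph{block} is a word $u_Fv_x$ with $x\in\X$. It is \emph{positive} if $x\in F$ and \emph{negative} otherwise.

Consider the round on $u_Fv_x$ from $s$. Even either stays in $s$ throughout, or moves to $c$ at the start of some $\mathit{code}(y)$ with $y\in F$. In the second case Odd must move to $z_0$ in some factor $i$ of that code, or lose at $\mathsf{end}$. If $y_i=0$, the play reaches $\true$. Otherwise it visits $p_{2y_i}$, enters the ring, and finishes the code in $r_{(1-i)\bmod 2m}$. Each later code turns the ring once around. So the play leaves the ring in factor $i$ of $v_x$. If $x_i=0$, it reaches $\false$. Otherwise it visits $p_{2x_i+1}$ and returns to $s$, and the least priority of the round is $\min(2y_i,2x_i+1)$.

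It follows that a sequence of blocks with infinitely many positive ones is accepted: Even chooses $y=x$ in positive blocks and stays in $s$ in negative ones. An infinite sequence of negative blocks is rejected: Odd answers each $y$ by an $i$ with $y_i>x_i$.

Suppose that an equivalent deterministic automaton has fewer than $2^K-1$ states. Form a graph on its states, with one outgoing edge at each state for each negative block. Choose a state $q$ in a bottom strongly connected component $C$ that is reachable from the initial state. Let $w_0$ be a sequence of negative blocks leading to $q$, and let $w_1$ be a closed walk from $q$ that uses every edge of $C$.

There are distinct proper subsets $F,F'$ of $\X$ such that $u_F$ and $u_{F'}$ lead from $q$ to the same state. We may assume that some $x$ lies in $F\setminus F'$. From $q$, the positive block $u_Fv_x$ ends in the same state as the negative block $u_{F'}v_x$. So some walk $w_2$ in $C$ leads from there back to $q$.

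Every transition taken on $u_Fv_x$ from $q$ is also taken on $w_1$. Those on $u_F$ occur in a negative block $u_Fv_{x'}$, which exists because $F\ne\X$, and those on $v_x$ occur in $u_{F'}v_x$. Hence the runs on
\[
w_0w_1^\omega\qquad\text{and}\qquad w_0(w_1u_Fv_xw_2)^\omega
\]
take the same transitions infinitely often. The first word is rejected and the second is accepted, a contradiction.
\end{proof}

\begin{corollary}[Parity, Rabin, Streett and Muller: Complexity]\label{cor:tight}
The worst-case state cost of determinization is $2^{2^{\Theta(n\lg(\mu+1))}}$ for alternating parity, Rabin and Streett automata of index $k\ge1$. It is $2^{2^{\Theta(n\lg n)}}$ for alternating Muller and Emerson--Lei automata.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:count}. For $n\ge16$, apply Theorem~\ref{thm:lower} with $m=\lfloor n/4\rfloor$ and index $k'=\min(k,\lfloor n/16\rfloor)$. The automaton has at most $n$ states, and $(k'+1)^m=2^{\Omega(n\lg(\mu+1))}$. For Muller and Emerson--Lei automata, take $k=n$.
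\end{proof}

\section{Pushdown Games}\label{sec:pushdown}

In this section the stretch of a play between a push and its matching pop takes the place of a round. Again only its depth on one spine matters.

A \emph{pushdown game} $\PD$ has a set $Q$ of $n$ control states, each owned by a player, and a stack alphabet $\Gamma$. It starts with one cell on the stack. The control state and the top symbol determine the available moves. A move enters a new state, and either rewrites the top symbol, pushes a symbol, or pops. A player who cannot move, for example because the stack is empty, loses. Infinite plays are decided by a condition $\F$ on $Q$.

\begin{theorem}[{\cite{Wal}}]\label{thm:wal}
Pushdown parity games with $m$ control states, $g$ stack symbols and $d$ priorities are solvable in time $(g\cdot2^{md})^{O(d)}$. Pushdown games are EXPTIME-hard already for reachability.
\end{theorem}

Allowing rewrites does not affect this bound. A rewrite can be simulated by pushing the new symbol with a flag, if every pop first removes the flagged symbols on top. This changes $m$ and $g$ by constant factors.

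The bound permits exponentially many stack symbols. We therefore keep the spines on the stack, and let a pop return only a level. Reading a matched push and pop as a single step is familiar from stair automata~\cite{LMS}.

\begin{procedure}[Reduction to Parity]\label{pro:pd}
The game $\PD'$ has states $(q,i)$ and auxiliary states $[q,i]$, for $q\in Q$ and $i\in\Lambda$. Both have priority $i$ and belong to the owner of $q$. Its stack symbols are triples $(\gamma,\beta,b)$, with $\gamma\in\Gamma$, a spine $\beta$ and $b\in\Lambda$. The initial annotations are arbitrary. Suppose the top symbol is $(\gamma,\beta,b)$. A move of $\PD$ that enters $q$ is simulated as follows, where $i=\dep_\beta(\{q\})$.
\begin{enumerate}
\item \emph{Rewrite to $\gamma'$.} Rewrite the top to $(\gamma',\nxt(\beta,i),\min(b,i))$ and enter $(q,i)$.
\item \emph{Push $\gamma'$.} Push $(\gamma',\nxt(\beta,i),i)$ and enter $(q,i)$.
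\item \emph{Pop.} Pop and enter $[q,j]$, where $j=\min(b,i)$. If this exposes $(\gamma',\beta',b')$, the only move is to rewrite it to $(\gamma',\nxt(\beta',j),\min(b',j))$ and enter $(q,j)$.
\end{enumerate}
\end{procedure}

\begin{theorem}[Pushdown Games: Complexity]
Pushdown games with Rabin, Streett, Muller or Emerson--Lei conditions are EXPTIME-complete.
\end{theorem}
\begin{proof}
The annotations are computed deterministically. So the plays of $\PD$ and $\PD'$ correspond, and finite plays have the same winner. We show the same for infinite plays.

An \emph{excursion} runs from a push to its matching pop, both included. We prove an invariant by induction on the play. Suppose that the state is not auxiliary, the top cell carries $(\beta,b)$, and there is a cell below it, carrying the spine $\beta'$. Let $Y$ be the set of states of $\PD$ entered since the top cell was pushed, counting the push itself. Then
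\begin{itemize}
\item $b=\dep_{\beta'}(Y)$, and $b$ is the least priority seen in that period;
\item $\beta$ and $\beta'$ agree up to level $b$.
\end{itemize}
This holds just after a push. Whenever it holds, \eqref{eq:union} gives, for every $Z\subseteq Q$,
\begin{equation}\label{eq:stack}
\min(b,\dep_\beta(Z))=\min(b,\dep_{\beta'}(Z))=\dep_{\beta'}(Y\cup Z).
\end{equation}
Take $Z=\{q\}$ at a pop. It shows that the returned level $j$ is the depth, on the exposed spine, of the set of states entered in the excursion. This $j$ is also the least priority of the excursion. Thus every update of a cell, after a rewrite or after an excursion above it, has the form
\[
(\beta,b)\mapsto(\nxt(\beta,i),\min(b,i)),\qquad i=\dep_\beta(Z).
\]
Here $Z$ is the set of states entered since the cell was last written, and $i$ is the least priority seen since then. By~\eqref{eq:stack}, and because $\nxt(\beta,i)$ agrees with $\beta$ up to level $i$, the update preserves the invariant.

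Split an infinite play into maximal excursions and single moves that lie in no excursion. Let $Y_\ell$ be the set of states entered in the $\ell$-th piece, and let $\beta_\ell$ be the top spine at its start. We have shown that the least priority in this piece is $i_\ell=\dep_{\beta_\ell}(Y_\ell)$, and that $\beta_{\ell+1}=\nxt(\beta_\ell,i_\ell)$. The least priority seen infinitely often is therefore $\liminf i_\ell$. By Lemma~\ref{lem:next}, it is even if and only if the play of $\PD$ satisfies $\F$.

The game $\PD'$ has $2nh$ control states, at most $|\Gamma|h^{n+1}$ stack symbols and $h\le n$ priorities. It is constructed in exponential time, and Theorem~\ref{thm:wal} solves it in time $|\Gamma|^{O(h)}2^{O(nh^3)}$. Hardness follows from the same theorem, since each of the four types can express reaching a sink state.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have determined the cost of determinizing alternating parity, Rabin, Streett and Muller automata. Figure~\ref{fig:summary} compares the results with the earlier bounds. In every case the cost is governed by the height of the Zielonka tree, and its branching affects only the constant in the inner exponent. At this granularity, an arbitrary Muller condition is no more expensive than a parity condition.

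The constant itself remains open. It would also be interesting to know whether summaries along single spines work for two-way automata, and whether Procedure~\ref{pro:pd} extends to collapsible pushdown games.

\begin{figure}[ht]
\centering
\begin{tabular}{|l||l|l|l|}
\hline
Type & Earlier lower & Earlier upper & Tight bound\\ \hline
B\"uchi & $\Omega(n)$ & $O(n)$ & $\Theta(n)$ (known)\\ \hline
Parity & $\Omega(n)$ & $O(n\lg n)$ & $\Theta(n\lg(\mu+1))$\\ \hline
Rabin, Streett & $\Omega(n)$ & $O(n\lg n+n\mu\lg\mu)$ & $\Theta(n\lg(\mu+1))$\\ \hline
Muller, Emerson--Lei & $\Omega(n)$ & $2^{O(n\lg n)}$ & $\Theta(n\lg n)$\\ \hline
\end{tabular}
\caption{Determinization of alternating automata. An entry $f$ stands for $2^{2^f}$ states.}
\label{fig:summary}
\end{figure}

\begin{thebibliography}{99}
\bibitem{BKLS} U. Boker, D. Kuperberg, K. Lehtinen, M. Skrzypczak. On the succinctness of alternating parity good-for-games automata. FSTTCS 2020. arXiv:2009.14437.
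\bibitem{Buchi} J. R. B\"uchi. On a decision method in restricted second order arithmetic. \emph{Logic, Methodology and Philosophy of Science}, 1962.
\bibitem{CZlower} Y. Cai, T. Zhang. A tight lower bound for Streett complementation. FSTTCS 2011.
\bibitem{CZupper} Y. Cai, T. Zhang. Tight upper bounds for Streett and parity complementation. CSL 2011.
\bibitem{CZ} Y. Cai, T. Zhang. Can nondeterminism help complementation? GandALF 2012. arXiv:1110.5942.
\bibitem{CCFL} A. Casares, T. Colcombet, N. Fijalkow, K. Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. \emph{TheoretiCS}, 2024.
\bibitem{CKS} A. Chandra, D. Kozen, L. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{Colcombet} T. Colcombet. Green's relations and their use in automata theory. LATA 2011.
\bibitem{DK} C. Dax, F. Klaedtke. Alternation elimination by complementation. LPAR 2008.
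\bibitem{DH} D. Drusinsky, D. Harel. On the power of bounded concurrency I: finite automata. \emph{J. ACM} 41, 1994.
\bibitem{DJW} S. Dziembowski, M. Jurdzi\'nski, I. Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
\bibitem{GH} Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
\bibitem{HJP} D. Hausmann, M. Jurdzi\'nski, N. Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
\bibitem{HLP} D. Hausmann, M. Lehaut, N. Piterman. Symbolic solution of Emerson-Lei games for reactive synthesis. FoSSaCS 2024.
\bibitem{LPW} B. Le Sa\"ec, J.-E. Pin, P. Weil. Semigroups with idempotent stabilizers and applications to automata theory. \emph{Int. J. Algebra Comput.} 1, 1991.
\bibitem{LMS} C. L\"oding, P. Madhusudan, O. Serre. Visibly pushdown games. FSTTCS 2004.
\bibitem{Martin} D. A. Martin. Borel determinacy. \emph{Ann. of Math.} 102, 1975.
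\bibitem{MH} S. Miyano, T. Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoret. Comput. Sci.} 32, 1984.
\bibitem{Piterman} N. Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. LICS 2006.
\bibitem{Safra} S. Safra. On the complexity of $\omega$-automata. FOCS 1988.
\bibitem{SV} S. Schewe, T. Varghese. Determinising parity automata. arXiv:1401.5394, 2014.
\bibitem{TWD} C. Tian, W. Wang, Z. Duan. Making Streett determinization tight. LICS 2020.
\bibitem{VJ} J. V\"oge, M. Jurdzi\'nski. A discrete strategy improvement algorithm for solving parity games. CAV 2000.
\bibitem{Wal} I. Walukiewicz. Pushdown processes: games and model-checking. \emph{Inform. and Comput.} 164, 2001.
\bibitem{Yan} Q. Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. ICALP 2006.
\bibitem{Zielonka} W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.
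\end{thebibliography}
\end{document}
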